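\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd,enumerate,manfnt}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\SKbar}{\overline{\mathrm{SK}}}
\newcommand{\cube}{\text{\mancube}}
\newcommand{\mbar}{\overline{\mathrm{Mfd}}^\partial_n}
\newcommand{\mM}{\mathcal M^\partial_n}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Cubes $K$-theory and cobordism cut and paste groups]
{A short proof that cubes $K$-theory recovers cobordism cut and paste groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

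\begin{document}

\begin{abstract}
Hoekzema, Rovi and Semikina built a $K$-theory spectrum out of cubes of
manifolds and proved that its $\pi_0$ is the group $\SKbar^\partial_n$ of
manifolds with boundary modulo cobordism and cutting and pasting. We give a
short proof of their theorem. The space of cubes contains two contractible
subcomplexes that meet in the classifying space of a cobordism category, and
the only $2$-cells outside their union are cut and paste squares. The group can
then be read off from van Kampen's theorem. The same argument identifies the
quotient map $\SK^\partial_n\to\SKbar^\partial_n$ on the level of $K_0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Karras, Kreck, Neumann and Ossa \cite{KKNO} studied the invariants of closed
manifolds that survive when a manifold is cut open along a hypersurface and
reglued by another diffeomorphism. The universal such invariant takes values in
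the cut and paste group $\SK_n$. Asking for cobordism invariance as well leads
to a quotient $\SKbar_n$, which for oriented manifolds is detected by the
signature.

Both groups have versions for manifolds with boundary, and both versions arise
from $K$-theory. Hoekzema, Merling, Murray, Rovi and Semikina \cite{HMMRS}
defined $\SK^\partial_n$ and identified it with $K_0$ of a category with
squares, in the sense of Campbell, Kuijper, Merling and Zakharevich
\cite{CKMZ}. Hoekzema, Rovi and Semikina \cite{HRS} then defined
$\SKbar^\partial_n$, using cobordisms that are cylinders along the boundary,
and constructed a quadrisimplicial set $X=X^*_{\bullet,\bullet,\bullet}$ of
cubes of manifolds. It has a horizontal and a vertical direction made of
embeddings, a direction made of cobordisms, and a direction that records
families over simplices. The cubes $K$-theory space is
$K^\cube(\mbar)=\Omega_\varnothing|X|$, so that $K_0^\cube(\mbar)=\pi_1|X|$.
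The purpose of this paper is to give a short proof of their main theorem.

\begin{introthm}[{\cite[Theorem 4.3]{HRS}}]\label{thm:A}
For every $n\geq 0$, the groups $K_0^\cube(\mbar)$ and $\SKbar^\partial_n$ are
isomorphic.
\end{introthm}

The original proof adapts that of \cite[Theorem 3.1]{CKMZ}. It works in the
diagonal of $X$, where an edge is a cube over $\Delta^1$ and a triangle is a
$2\times2\times2$ array of cubes over $\Delta^2$. A series of such arrays is
constructed to eliminate generators one type at a time, the relation imposed by
a general array is then analysed, and the result is translated into cutting and
pasting by means of \cite{HMMRS}. A related computation for families of
manifolds, without the cobordism direction, is due to Merling, Raptis and
Semikina \cite[Section 3]{MRS}.

We do not pass to the diagonal. With the cell structure of $|X|$ by products of
simplices, the proof consists of three observations.
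\begin{enumerate}
\item The subcomplex $H$ with no vertical direction and the subcomplex $V$ with
no horizontal direction are contractible, because the empty manifold embeds
uniquely in everything.
\item Hence $H\cup V$ is the suspension of $H\cap V$, which is the classifying
space of a cobordism category. So $\pi_1(H\cup V)$ is free on the non-trivial
cobordism classes.
\item A cell outside $H\cup V$ is a single cut and paste square or has dimension
at least three.
\end{enumerate}
In particular the cubes themselves, being cells of dimension at least three,
never have to be examined.

Omitting the cobordism direction gives the space
$K^\square(\mbar)=\Omega_\varnothing|X^*_{\bullet,\bullet,0}|$. Our argument
applies to it unchanged and yields the second result of \cite{HRS}.

\begin{introthm}[{\cite[Section 6]{HRS}}]\label{thm:B}
There is an isomorphism $K_0^\square(\mbar)\cong\SK^\partial_n$ under which the
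inclusion $K^\square(\mbar)\to K^\cube(\mbar)$ induces the quotient map
$\SK^\partial_n\to\SKbar^\partial_n$ on $\pi_0$.
\end{introthm}

From \cite{HRS} we take only the definitions. The deloopings constructed there
do not affect these homotopy groups, and we neither use nor reprove their
existence. Several of our ingredients have precedents. Representing an object by
the loop formed by two arrows out of the zero object goes back to Quillen
\cite[\S2]{Quillen}, and the suspension in (2) is analogous to the first
filtration stage of Waldhausen's $S_\bullet$-construction
\cite[\S1.3]{Waldhausen}. Coning off horizontal arrows is also the first step in
\cite{CKMZ,HRS}. Here we cone off in both directions, and each cone includes
all cobordisms and families. Finally, Lemma~\ref{lem:squares}, which compares
squares with cutting and pasting, is essentially the geometric part of
\cite[Theorem 4.4]{HMMRS}; we include a full proof.

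Section~\ref{sec:groups} recalls the groups and proves that lemma.
Section~\ref{sec:cubes} recalls $X$ and shows that $H$ and $V$ are contractible.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:K0} and Theorem~\ref{thm:B} in
Section~\ref{sec:maps}.

\subsection*{Conventions}
Manifolds are compact, smooth and oriented, may have boundary or be empty, and
have dimension $n$ unless the context says otherwise. Embeddings and
diffeomorphisms preserve orientation, except for gluing maps between boundaries,
which reverse it. Paths are composed from left to right.

\section{Cut and paste relations for manifolds with boundary}\label{sec:groups}

\subsection{The groups $\SK^\partial_n$ and $\SKbar^\partial_n$}

Write $\mM$ for the monoid of diffeomorphism classes of $n$-manifolds under
disjoint union. If $\Sigma$ is a union of boundary components of $P$, and $\phi$
identifies it with a union of boundary components of $Q$, we write
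$P\cup_\phi Q$ for the glued manifold. A \emph{trivial boundary cobordism} from
$M$ to $M'$ is an $(n+1)$-manifold with corners whose boundary is made up of an
incoming end $M$, an outgoing end $M'$, and a side that is a cylinder
$\partial M\times I$.

\begin{definition}[\cite{HMMRS,HRS}]
The group $\SK^\partial_n$ is the Grothendieck group of $\mM$ modulo the
\emph{cut and paste relations} $[P\cup_\phi Q]=[P\cup_\psi Q]$, where $\phi$ and
$\psi$ have the same source and target. The group $\SKbar^\partial_n$ is its
quotient by the relations $[M]=[M']$, one for each trivial boundary cobordism
from $M$ to $M'$.
\end{definition}

\subsection{Distinguished squares}

An embedding $A\to B$ of $n$-manifolds is an \emph{$\SK$-embedding} if every
component of $\partial A$ lands either in $\partial B$ or in the interior of
$B$. A \emph{distinguished square} is a commutative square of $\SK$-embeddings
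\begin{equation}\label{eq:square}
\begin{tikzcd}
A\arrow[r,hook]\arrow[d,tail] & B\arrow[d,tail]\\
C\arrow[r,hook] & D
\end{tikzcd}
\end{equation}
that is a pushout of spaces. Viewing all four manifolds inside $D$, this means
that $B\cup C=D$ and $B\cap C=A$.

\begin{lemma}\label{lem:squares}
For a homomorphism $f$ from $\mM$ to an abelian group, the following are
equivalent.
\begin{enumerate}[\upshape(a)]
\item $f$ respects the cut and paste relations.
\item $f(P\cup_\phi Q)=f(P)+f(Q)-f(\Sigma\times I)$ for every gluing along
$\Sigma$.
\item $f(B)-f(A)=f(D)-f(C)$ for every distinguished square \eqref{eq:square}.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a gluing, choose a bicollar $\Sigma\times[-1,1]$ in the interior of
$P\cup_\phi Q$, with its negative half in $P$. Put
\[
P^+=P\cup(\Sigma\times[0,1])\cong P,\qquad
Q^+=(\Sigma\times[-1,0])\cup Q\cong Q.
\]

(a)$\Leftrightarrow$(b). Cut $(P\cup_\phi Q)\sqcup(\Sigma\times[-1,1])$ along
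the two central copies of $\Sigma$ and reglue crosswise. The result is
$P^+\sqcup Q^+$, so (a) implies (b). Conversely, the right side of (b) does not
depend on $\phi$.

(c)$\Rightarrow$(b). Apply (c) to $A=\Sigma\times[-1,1]$, $B=P^+$, $C=Q^+$ and
$D=P\cup_\phi Q$.

(b)$\Rightarrow$(c). For an $\SK$-embedding $A\subseteq B$, let $Q$ be the
closure of $B\setminus A$. It is obtained from $B\setminus A$ by adding the
union $\Sigma$ of those components of $\partial A$ that lie in the interior of
$B$. Thus $Q$ is a manifold, $B$ is $A$ glued to $Q$ along $\Sigma$, and (b)
gives
\[
f(B)-f(A)=f(Q)-f(\Sigma\times I).
\]
In a distinguished square, $B\setminus A=D\setminus C$ and $B$ is closed in $D$.
Hence the embeddings $A\subseteq B$ and $C\subseteq D$ have the same $Q$ and the
same $\Sigma$, and (c) follows.
\end{proof}

\section{The space of cubes}\label{sec:cubes}

\subsection{The quadrisimplicial set $X$}\label{sec:X}

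We recall the construction of \cite[Section 3]{HRS}. In $X^r_{p,q,m}$ the index
$p$ is horizontal, $q$ is vertical, $m$ counts cobordisms, and everything is
fibred over $\Delta^r$. A submanifold of $\R_+\times\R^\infty$ or of
$[0,\ell]\times\R_+\times\R^\infty$ is \emph{neat} if its boundary faces are its
intersections with the corresponding faces of the ambient space, and it is a
product near each of them. By Whitney's theorem for manifolds with corners
(\cite{Laures}, \cite[Section 2]{Genauer}), every manifold and every trivial
boundary cobordism is diffeomorphic to a neat one.

\begin{itemize}
\item An element of $X^r_{0,0,0}$ is a bundle of manifolds over $\Delta^r$,
fibrewise neatly embedded in $\R_+\times\R^\infty$.

\item An element of $X^r_{0,0,1}$ is a \emph{length}
$\ell\colon\Delta^r\to(0,\infty)$ together with a bundle of trivial boundary
cobordisms, fibrewise neatly embedded in $[0,\ell]\times\R_+\times\R^\infty$, or
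else an element of $X^r_{0,0,0}$, regarded as an identity cobordism of length
$0$. Concatenation of cobordisms adds lengths.

\item An element of $X^r_{1,0,0}=X^r_{0,1,0}$ is a bundle map that is fibrewise
an $\SK$-embedding. It need not respect the embeddings in $\R_+\times\R^\infty$.

\item An element of $X^r_{1,0,1}=X^r_{0,1,1}$ is a fibrewise $\SK$-embedding
between cobordism bundles \emph{of equal length}. For positive length, this is an
embedding that restricts to $\SK$-embeddings on the ends, is cylindrical near
them, and takes each component of the side either into the side or, away from
the ends, into the interior with trivial normal bundle. For length $0$ it is an
element of $X^r_{1,0,0}$.

\item The elements of $X^r_{1,1,0}$ and $X^r_{1,1,1}$ are the commutative squares
of $\SK$-embeddings, of manifold bundles and of cobordism bundles respectively,
that are fibrewise pushouts.
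\end{itemize}
A general element of $X^r_{p,q,m}$ is a $p\times q\times m$ grid of these blocks.
In the three grid directions, faces compose or delete and degeneracies insert
identities. In the direction $r$ the structure maps are pullbacks. The base point
is the empty manifold $\varnothing$.

\subsection{Two contractible subcomplexes}

We use two standard facts about multisimplicial sets.
\begin{enumerate}[(F1)]
\item The realisation is a CW complex with one cell, a product of simplices, for
each multisimplex that is nondegenerate in every direction. It is homeomorphic to
the realisation of the diagonal. (See \cite[\S11]{May}, applied one direction at
a time, or \cite{MPS}.)
\item If a map is a weak equivalence in one direction for all fixed values of the
other indices, then its realisation is a homotopy equivalence
\cite[Chapter IV, \S1]{GJ}.
\end{enumerate}
So a nondegenerate element of $X^r_{p,q,m}$ gives a cell of $|X|$ of dimension
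$r+p+q+m$. The cells with $q=0$, with $p=0$, and with $p=q=0$ form subcomplexes
\[
H=|X^*_{\bullet,0,\bullet}|,\qquad V=|X^*_{0,\bullet,\bullet}|,\qquad
Z=H\cap V=|X^*_{0,0,\bullet}|.
\]

\begin{lemma}\label{lem:cones}
The spaces $H$ and $V$ are contractible. So are their subcomplexes
$|X^*_{\bullet,0,0}|$ and $|X^*_{0,\bullet,0}|$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the horizontal case. Let $L^r$ be the additive
monoid of lengths over $\Delta^r$, consisting of $0$ and the positive functions.
Recording lengths, and then sending every positive length to $\infty$, gives maps
\[
X^r_{p,0,m}\longrightarrow (L^r)^m\longrightarrow\{0,\infty\}^m
\]
of trisimplicial sets. The last two terms are nerves of monoids in the direction
$m$, and each is constant in the indices that do not appear in it.

For fixed $r$ and $m$, the simplicial set $X^r_{\bullet,0,m}$ is the nerve of the
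category of strings of $m$ composable cobordisms and their $\SK$-embeddings.
These embeddings preserve lengths, and among the strings with given lengths the
empty one is initial. So the first map is a weak equivalence in the direction
$p$. The second is a weak equivalence in the direction $r$, since $(0,\infty)$ is
convex. By (F2), $H$ is homotopy equivalent to the classifying space of the
monoid $\{0,\infty\}$. That space is contractible, because the equation
$\infty+x=0+\infty$ exhibits $\infty$ as a natural transformation from the
identity functor to the constant one.

For $m=0$ the target of the first map is a point, so (F2) also shows that
$|X^*_{\bullet,0,0}|$ is contractible.
\end{proof}

\section{Identifying $K_0^\cube$ with the cobordism cut and paste group}
\label{sec:K0}

For a vertex $M$ of $|X|$, that is, a neat manifold, let $h_M$ be the horizontal
edge $\varnothing\hookrightarrow M$ and $v_M$ the vertical edge
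$\varnothing\rightarrowtail M$. We write $\gen M$ for the class of the loop
$v_Mh_M^{-1}$.

\begin{prop}\label{prop:presentation}
The group $\pi_1|X|$ has a presentation with generators $\gen M$ and relations
\begin{enumerate}[\upshape(R1)]
\item $\gen\varnothing=1$;
\item $\gen M=\gen{M'}$ if $M,M'$ are the end fibres of an element of
$X^1_{0,0,0}$;
\item $\gen M=\gen{M'}$ if $M,M'$ are the ends of a cobordism in $X^0_{0,0,1}$;
\item $\gen A^{-1}\gen C=\gen B^{-1}\gen D$ for every distinguished square
\eqref{eq:square}.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cones}, each of $H$ and $V$ is homotopy equivalent relative to
$Z$ to the cone on $Z$ \cite[Proposition 0.19]{Hatcher}. So $H\cup V$ is homotopy
equivalent to the unreduced suspension of $Z$. By van Kampen's theorem,
$\pi_1(H\cup V)$ is free on the components of $Z$ other than that of
$\varnothing$. The generator for the component of $M$ runs to $M$ through one
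cone and back through the other, so it is $\gen M$. The edges of $Z$ come from
$X^1_{0,0,0}$ and $X^0_{0,0,1}$. Hence $\pi_1(H\cup V)$ is presented by
(R1)--(R3).

A cell outside $H\cup V$ has $p,q\geq1$. It therefore has dimension at least
three, and does not affect $\pi_1$, unless $(r,p,q,m)=(0,1,1,0)$. In that case it
is a distinguished square \eqref{eq:square}. As $H$ and $V$ are simply connected,
an edge from $M$ to $N$ is homotopic relative to its ends to $h_M^{-1}h_N$ if it
is horizontal, and to $v_M^{-1}v_N$ if it is vertical. Attaching the square thus
imposes the relation
\[
(v_A^{-1}v_C)(h_C^{-1}h_D)=(h_A^{-1}h_B)(v_B^{-1}v_D).
\]
Multiplying by $h_A$ on the left and by $h_D^{-1}$ on the right turns this into
(R4). For a degenerate square, (R4) is vacuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $M$, $N$ and $D$ be vertices with $D\cong M\sqcup N$. By (R1) and (R4), the
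distinguished square with corners $\varnothing,M,N,D$ and its transpose give
\[
\gen M\gen N=\gen D=\gen N\gen M.
\]
So the group is abelian and $\gen-$ is additive. The case $N=\varnothing$ shows
that $\gen M$ depends only on the diffeomorphism class of $M$. This implies (R2),
since a bundle over $\Delta^1$ is trivial.

All manifolds and all trivial boundary cobordisms have neat representatives.
Proposition~\ref{prop:presentation} therefore says that $\pi_1|X|$ is the
Grothendieck group of $\mM$ modulo trivial boundary cobordism and the relations
$[B]-[A]=[D]-[C]$ for distinguished squares. By Lemma~\ref{lem:squares}, the
latter generate the same subgroup as the cut and paste relations. Thus
$\gen M\mapsto[M]$ is an isomorphism
$K_0^\cube(\mbar)=\pi_1|X|\to\SKbar^\partial_n$.
\end{proof}

\section{Maps into $K^\cube(\mbar)$}\label{sec:maps}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Repeat Section~\ref{sec:K0} in the subcomplex $|X^*_{\bullet,\bullet,0}|$, using
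the second sentence of Lemma~\ref{lem:cones}. The only change is that there are
no cobordism edges, so (R3) is absent. Hence $\gen M\mapsto[M]$ identifies
$K_0^\square(\mbar)$ with $\SK^\partial_n$. The inclusion into $|X|$ takes the
loop $\gen M$ to the loop $\gen M$, so it induces the quotient map.
\end{proof}

The space $Z$ is the classifying space of the parametrised category of trivial
boundary cobordisms. It is shown in \cite[Theorem 6.1]{HRS} that its inclusion
into $|X|$ vanishes on $\pi_1$. The two cones give a stronger statement.

\begin{cor}
The inclusion $Z\to|X|$ is null-homotopic. Its null-homotopies through $V$ and
through $H$ combine to a map $Z\to K^\cube(\mbar)$, which on $\pi_0$ sends the
component of $M$ to $[M]\in\SKbar^\partial_n$.
\end{cor}

\begin{proof}
Contract $V$ and $H$ to $\varnothing$, and send $z\in Z$ to the loop that follows
the first contraction backwards to $z$ and the second forwards from $z$. Since
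$V$ and $H$ are simply connected, the loop assigned to a vertex $M$ is homotopic
to $v_Mh_M^{-1}$.
\end{proof}

\begin{thebibliography}{HMMRS22}

\bibitem[CKMZ23]{CKMZ}
J.~Campbell, J.~Kuijper, M.~Merling and I.~Zakharevich,
\emph{Algebraic $K$-theory for squares categories}, arXiv:2310.02852.

\bibitem[Gen12]{Genauer}
J.~Genauer, \emph{Cobordism categories of manifolds with corners},
Trans. Amer. Math. Soc. \textbf{364} (2012), 519--550.

\bibitem[GJ99]{GJ}
P.~G. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory},
Progress in Mathematics 174, Birkh\"auser, 1999.

\bibitem[Hat02]{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HMMRS22]{HMMRS}
R.~S. Hoekzema, M.~Merling, L.~Murray, C.~Rovi and J.~Semikina,
\emph{Cut and paste invariants of manifolds via algebraic $K$-theory},
Topology Appl. \textbf{316} (2022), 108105.

\bibitem[HRS22]{HRS}
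R.~S. Hoekzema, C.~Rovi and J.~Semikina,
\emph{A $K$-theory spectrum for cobordism cut and paste groups},
arXiv:2210.00682.

\bibitem[KKNO73]{KKNO}
U.~Karras, M.~Kreck, W.~D. Neumann and E.~Ossa,
\emph{Cutting and pasting of manifolds; $\SK$-groups}, Publish or Perish, 1973.

\bibitem[Lau00]{Laures}
G.~Laures, \emph{On cobordism of manifolds with corners},
Trans. Amer. Math. Soc. \textbf{352} (2000), 5667--5688.

\bibitem[May72]{May}
J.~P. May, \emph{The geometry of iterated loop spaces},
Lecture Notes in Math. 271, Springer, 1972.

\bibitem[MPS20]{MPS}
A.~M. Medina-Mardones, A.~Pizzi and P.~Salvatore,
\emph{Multisimplicial chains and configuration spaces}, arXiv:2012.02060.

\bibitem[MRS25]{MRS}
M.~Merling, G.~Raptis and J.~Semikina,
\emph{Parametrized scissors congruence $K$-theory of manifolds and cobordism
categories}, arXiv:2504.01810.

\bibitem[Qui73]{Quillen}
D.~Quillen, \emph{Higher algebraic $K$-theory: I},
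Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Wal85]{Waldhausen}
F.~Waldhausen, \emph{Algebraic $K$-theory of spaces},
Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
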